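\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Pol}{\widehat{\mathrm{Pol}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Coisotropic intersection from the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Safronov's theorem that the two-sided bar complex of two coisotropic morphisms out of a $\bP_{n+1}$-algebra is a homotopy $\bP_n$-algebra. The structure comes from a single Maurer--Cartan element which does not depend on the two morphisms. One component of its Maurer--Cartan equation is solved by induction on the length of words, and the Bianchi identity then forces the other components to hold.
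\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a new proof of the coisotropic intersection theorem of Safronov \cite[Theorem 1.18]{Saf1}. It rests on two observations:
\begin{itemize}
\item A polyvector field on a shuffle algebra is determined by its constant term and by its Lie derivatives along the operators deleting the last letter, and these derivatives can be prescribed freely.

\item Once a bivector has been prescribed so as to solve one component of the Maurer--Cartan equation, the Bianchi identity says that the remaining components have zero derivatives.
\end{itemize}

\subsection*{Coisotropic intersections}

A bracket on the cohomology of a derived intersection was found by Behrend and Fantechi \cite{BF} for Lagrangians and by Baranovsky and Ginzburg \cite{BG} for coisotropic subvarieties. Safronov \cite{Saf1} obtained a statement on the level of chains, for every shift. In his setting a coisotropic structure on $A\rightarrow M$ is a lift to a $\bP_{n+1}$-morphism from $A$ to the Poisson center $\Z(M)$. A $\hP_n$-algebra is a commutative dg algebra with a shifted $L_\infty$ structure whose operations are multiderivations. His result is the following (Theorem \ref{thm:main} below).

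\begin{theorem}
For a $\bP_{n+1}$-algebra $A$ and coisotropic morphisms $A\rightarrow N$ and $A\rightarrow M$, the commutative dg algebra structure on the two-sided bar complex $N\otimes^{\bL}_A M$ extends naturally to a $\hP_n$-structure. The map $N^{\op}\otimes M\rightarrow N\otimes^{\bL}_A M$ preserves all operations strictly.
\end{theorem}

We know of two earlier approaches. The proof in \cite{Saf1} starts from formulas for the operations. It shows that the bar construction of $A$ is a $\bP_n$-bialgebra, makes the one-sided bar complexes into comodules over it, and takes their cotensor product. Its main step matches four types of components of the $L_\infty$ relations, sign by sign, with the equations satisfied by a coisotropic structure.

The second approach uses the definition of Calaque, Pantev, To\"en, Vaqui\'e and Vezzosi \cite{CPTVV} and forms a relative tensor product in the $\infty$-category of $\bP_n$-algebras; see \cite{MS} and \cite{HMS}. It extends to derived stacks. However, it depends on Poisson additivity and on the comparison of the two notions of coisotropic structure, both proved in \cite{Saf2}, and it gives the structure only up to homotopy.

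\subsection*{Method}

We construct a Maurer--Cartan element $\Theta$ in polyvector fields on the shuffle algebra of $A[1]$, with coefficients in two copies of $A$ (Proposition \ref{prop:universal}). The coisotropic structures enter only at the end, as a change of coefficients, so they never have to be expanded into components. No comultiplication, comodule or cotensor product appears, and no Jacobi identity is checked by hand. The only results we assume are the ones needed to state the theorem: polyvector fields form a Poisson algebra, and the bar complex is a commutative dg algebra. The argument also allows $N$ and $M$ to be $\hP_n$-algebras.

The operations we arrive at are not new. Up to signs they are those of \cite{Saf1}, and the bivector in $\Theta$ is the shuffle Poisson bracket of Fresse \cite[Section 3]{Fre}; see also Enriquez \cite{En} and Ni \cite{Ni}. Controlling a polyvector field on a group through its derivatives along invariant vector fields is a standard device for Poisson--Lie groups \cite{LW}, and projection to cogenerators plays a similar role in \cite{Saf1}. Our final formula has the shape of the mixed product Poisson structures of Lu and Mouquin \cite{LM}. What we add is the use of the Maurer--Cartan equation with universal coefficients to \emph{define} the bivector, and of its Bianchi identity to prove all the required relations at once.

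\subsection*{Notation}

The ground field $k$ has characteristic zero, $n$ is any integer and differentials have degree $1$. We write cdga for a unital commutative dg algebra. There are no finiteness, boundedness or cofibrancy assumptions. The symbol $\pm$ stands for a sign which depends only on $n$ and on the degrees, weights and order of the symbols involved.

\section{Shifted Poisson algebras}

This section fixes definitions and conventions.

\subsection{Polyvector fields}

A \textit{$\bP_{n+1}$-algebra} is a cdga $R$ with a bracket of degree $-n$ such that $R[n]$ is a dg Lie algebra and $\{r,-\}$ is a derivation of degree $|r|-n$ of the product. The convention of \cite{Saf1} is obtained by multiplying $\{r,s\}$ by $(-1)^{n|r|}$, which does not affect the notion of a morphism. Reversing the sign of the bracket gives $R^{\op}$. In a tensor product of $\bP_{n+1}$-algebras the two factors Poisson-commute.

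For a graded commutative algebra $Y$ put
\[\Pol(Y)=\prod_{p\geq 0}\Hom_Y(\Sym^p_Y(\Omega^1_Y[n]),Y),\]
where the product is taken in each degree. An element of the $p$-th factor is a \textit{polyvector of weight $p$}. We regard it as a map $Y^{\otimes p}\rightarrow Y$ which is a derivation in each argument and is multiplied by $(-1)^n$ under a graded transposition of arguments. Its degree in $\Pol(Y)$ exceeds its degree as a map by $np$. A general polyvector is evaluated on a list of $p$ arguments through its component of weight $p$.

The product $P\cdot Q$ and the Schouten bracket $[P,Q]$ make $\Pol(Y)$ a $\bP_{n+1}$-algebra with zero differential; see e.g. \cite[Section 1]{Pri}. We need only two features of the usual formulas.
\begin{itemize}
\item[(S1)] The value of $P\cdot Q$ on a list of arguments is a signed sum of terms $P(\dots)Q(\dots)$. The value of $[P,Q]$ is a signed sum of terms $P(Q(\dots),\dots)$ and $Q(P(\dots),\dots)$. The sums run over the splittings of the list into two sublists.

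\item[(S2)] If $\xi$ is a derivation, then $[\xi,P]$ is the Lie derivative
\[L_\xi P=\xi\circ P-(-1)^{\deg\xi\deg P}P\circ\xi.\]
Here $\deg$ is the degree as a map and $\xi$ acts on $Y^{\otimes p}$ by the Leibniz rule.
\end{itemize}
The formula for $L_\xi P$ makes sense for every homogeneous multilinear map $P$.

A polyvector on one factor of a tensor product $Y\otimes Y'$ extends uniquely to a polyvector on $Y\otimes Y'$ which vanishes whenever an argument lies in the other factor. Evaluating on elements of $Y$ and $Y'$ shows that these extensions are $\bP_{n+1}$-morphisms
\begin{equation}
\Pol(Y)\longrightarrow\Pol(Y\otimes Y')\longleftarrow\Pol(Y')
\label{eq:extension}
\end{equation}
with Poisson-commuting images. We omit them from the notation.

\subsection{Algebras and coisotropic morphisms}

We state the definitions of \cite[Section 1]{Saf1} in their Maurer--Cartan form.

\begin{defn}
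A \textit{$\hP_n$-algebra} is a cdga $Y$ with a polyvector $m_Y=m_1+m_2+\dots$ of degree $n+1$, where $m_p$ has weight $p$, such that $m_1=\d_Y$ and $[m_Y,m_Y]=0$. A \textit{morphism} is an algebra map intertwining every $m_p$.
\end{defn}

The $m_p$ are the $L_\infty$ operations, and $\bP_n$-algebras correspond to the case where $m_p=0$ for $p>2$. The tensor product $Y\otimes Y'$ carries the structure $m_Y+m_{Y'}$.

\begin{defn}
The \textit{Poisson center} $\Z(Y)$ is the $\bP_{n+1}$-algebra $\Pol(Y)$ with the differential $[m_Y,-]$. If $A$ is a $\bP_{n+1}$-algebra, a \textit{coisotropic structure} on a cdga map $f\colon A\rightarrow Y$ consists of a $\hP_n$-structure on $Y$ and a $\bP_{n+1}$-morphism $\tilde f\colon A\rightarrow\Z(Y)$ whose component of weight zero is $f$.
\end{defn}

This includes \cite[Definition 1.8]{Saf1}, where $Y$ is required to be a $\bP_n$-algebra.

Let $\sigma$ multiply polyvectors of weight $p$ by $(-1)^p$. It preserves products, and $\sigma[P,Q]=-[\sigma P,\sigma Q]$ since the bracket lowers weight by one. The opposite algebra $Y^{\op}$ has the structure $-\sigma m_Y=\sum_p(-1)^{p+1}m_p$. Thus $\sigma$ is an isomorphism of $\bP_{n+1}$-algebras
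\begin{equation}
\sigma\colon\Z(Y)^{\op}\longrightarrow\Z(Y^{\op}).
\label{eq:opposite}
\end{equation}

\subsection{Coefficients}

Let $H$ be a graded commutative algebra and $R$ a $\bP_{n+1}$-algebra. The $\bP_{n+1}$-algebra $R\otimes\Pol(H)$ has the differential $\d(rP)=(\d r)P$. Its bracket is the sum of a Schouten part and a coefficient part,
\[[X,X']=[X,X']_{\rS}+\{X,X'\},\]
where
\[[rP,sQ]_{\rS}=(-1)^{(|P|-n)|s|}rs\,[P,Q],\qquad \{rP,sQ\}=(-1)^{|P|(|s|-n)}\{r,s\}\,P\cdot Q.\]

As $R$ may be infinite-dimensional, we have to allow some infinite sums. Call a family of homogeneous polyvectors $(P_\alpha)$ \textit{locally finite} if on each list of arguments only finitely many $P_\alpha$ are nonzero. Let $\Pol(H;R)$ be the space of polyvectors on $H$ with values in $R\otimes H$. Its elements of degree $q$ are the sums $\sum r_\alpha P_\alpha$ with $(P_\alpha)$ locally finite and $|r_\alpha|+|P_\alpha|=q$. This expression is unique if the $r_\alpha$ run through a homogeneous basis of $R$.

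\begin{prop}
\label{prop:coefficients}
The operations of $R\otimes\Pol(H)$, applied term by term, make $\Pol(H;R)$ a $\bP_{n+1}$-algebra. If $Y$ is a $\hP_n$-algebra and $\phi\colon R\rightarrow\Z(Y)$ is a $\bP_{n+1}$-morphism, then
\[\Phi\colon\Pol(H;R)\longrightarrow\Pol(Y\otimes H),\qquad \sum r_\alpha P_\alpha\mapsto\sum\phi(r_\alpha)\cdot P_\alpha\]
preserves brackets and satisfies $\Phi(\d X)=[m_Y,\Phi(X)]$.
\end{prop}
\begin{proof}
For finite sums the first claim is the tensor product structure. The second holds because the images in \eqref{eq:extension} Poisson-commute.

If $(P_\alpha)$ and $(Q_\gamma)$ are locally finite, so are $(P_\alpha\cdot Q_\gamma)$, $([P_\alpha,Q_\gamma])$ and $(\phi(r_\alpha)\cdot P_\alpha)$, by (S1). For instance, in $P_\alpha(Q_\gamma(\dots),\dots)$ with fixed arguments only finitely many $\gamma$ contribute, and for each of them only finitely many $\alpha$. For the same reason products and brackets distribute over locally finite sums. So the operations and $\Phi$ are defined and are unchanged when the coefficients are expanded in a basis. Each identity then holds because it holds term by term.
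\end{proof}

\section{Poisson structure on the bar complex}

Fix a $\bP_{n+1}$-algebra $A$ and a homogeneous basis $(e_i)$ of $A$.

\subsection{Shuffle algebra}

Let $H=\T_\bullet(A[1])$ be the graded commutative algebra spanned by words $[a_1|\dots|a_p]$ with the shuffle product. A letter $a$ has degree $|a|-1$. The coefficient of the empty word is an algebra map $\eps\colon H\rightarrow k$.

Define operators $\lambda_i$ and $\rho_i$ of degree $1-|e_i|$ which kill the empty word and delete the letter $e_i$ on the left and on the right:
\[\lambda_i[e_j|w]=\delta_{ij}\,w,\qquad \rho_i[w|e_j]=\delta_{ij}(-1)^{(|e_i|-1)|w|}\,w.\]
They are derivations, because the first (last) letter of a shuffle of two words is the first (last) letter of one of them. Both families are locally finite, and
\begin{equation}
\eps\circ\lambda_i=\eps\circ\rho_i,
\label{eq:leftright}
\end{equation}
since both sides extract the coefficient of $[e_i]$.

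With $\nu_j=|a_1|+\dots+|a_j|-j$, the inner part of the bar differential is
\[b[a_1|\dots|a_p]=-\sum_{j=1}^p(-1)^{\nu_{j-1}}[\dots|\d a_j|\dots]-\sum_{j=1}^{p-1}(-1)^{\nu_j}[\dots|a_ja_{j+1}|\dots].\]
Note that $\eps\circ b=0$. For a cdga $Y$ and two multiplicative chain maps $g,f\colon A\rightarrow Y$, not necessarily unital, the full bar differential on $Y\otimes H$ is
\begin{equation}
D=\d_Y+b+\sum_i f(e_i)\rho_i-\sum_i g(e_i)\lambda_i.
\label{eq:bar}
\end{equation}
We use the classical fact that the bar complex is a cdga: $b$ is a derivation of $H$ and $D^2=0$ (see \cite{EM}, \cite{GJ}). Suppose $Y=N\otimes M$, with $g$ landing in $N$ and $f$ in $M$. Moving $M$ to the right then identifies $(Y\otimes H,D)$ with the two-sided bar complex $N\otimes^{\bL}_A M=N\otimes H\otimes M$.

\subsection{Integration}

One may think of $H$ as functions on a group whose Lie algebra is freely generated by the invariant vector fields $\rho_i$. This explains why there is no integrability condition in the next statement.

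\begin{prop}
\label{prop:integration}
\leavevmode
\begin{enumerate}
\item A homogeneous linear map $P\colon H^{\otimes p}\rightarrow H$ with $\eps\circ P=0$ and $L_{\rho_i}P=0$ for all $i$ is zero.

\item Let $(Q_i)$ be a locally finite family of polyvectors on $H$ of weight $p$ and degrees $q+1-|e_i|$. Then there is a polyvector $P$ of weight $p$ and degree $q$ with $\eps\circ P=0$ and $[\rho_i,P]=Q_i$ for all $i$.
\end{enumerate}
\end{prop}
\begin{proof}
Sorting words by their last letter shows that
\[H\longrightarrow k\oplus\bigoplus_i H,\qquad h\mapsto(\eps h,(\rho_ih)_i)\]
is bijective. On a tensor product of words $u\in H^{\otimes p}$, the equations $\eps\circ P=0$ and $L_{\rho_i}P=Q_i$ read
\begin{equation}
\eps P(u)=0,\qquad \rho_iP(u)=Q_i(u)\pm P(\rho_iu).
\label{eq:recursion}
\end{equation}
Here $\rho_iu$ has smaller total length than $u$, and both $\rho_iu$ and $Q_i(u)$ vanish for all but finitely many $i$. By induction on the total length, exactly one linear map $P$ of the given degree solves \eqref{eq:recursion}. Taking $Q_i=0$ proves (1).

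For (2) we must show that this solution is a polyvector. Let $E(P)$ be the difference of the two sides in the symmetry condition or in the Leibniz rule for $P$. It is a multilinear map, linear in $P$, built from $P$, permutations and the product of $H$. Since $\ker\eps$ is an ideal, $\eps\circ E(P)=0$. Since $\rho_i$ is a derivation, it commutes with permutations and with the product, so
\[L_{\rho_i}E(P)=E(L_{\rho_i}P)=E(Q_i)=0.\]
By (1) we get $E(P)=0$.
\end{proof}

\subsection{Universal Maurer--Cartan element}

Let $A_+=k\oplus A$ be obtained by adjoining a new unit to $A$, and put
\[R=A_+^{\op}\otimes A_+.\]
For $a\in A$ write $a'=a\otimes 1$ and $a''=1\otimes a$. In $\Pol(H;R)$ we have the elements
\[\rho=\sum_i e_i''\rho_i,\qquad\lambda=\sum_i e_i'\lambda_i,\qquad\beta=b+\rho-\lambda\]
of weight one and degree $n+1$. Elements of weight one are $R$-linear derivations of $R\otimes H$. On them $[-,-]_{\rS}$ is the commutator and $\d$ is the commutator with $\d_R$. As $\d_R+\beta$ is the bar differential \eqref{eq:bar} for $Y=R$, we have
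\begin{equation}
\d\beta+\tfrac12[\beta,\beta]_{\rS}=0.
\label{eq:weightone}
\end{equation}
So $\beta$ fails to be a Maurer--Cartan element only because of the bracket on the coefficients. We correct it by a bivector.

\begin{prop}
\label{prop:universal}
There is a polyvector $\pi\in\Pol(H)$ of weight two and degree $n+1$ such that $\Theta=\beta+\pi$ satisfies $\d\Theta+\frac12[\Theta,\Theta]=0$.
\end{prop}
\begin{proof}
The two copies of $A$ in $R$ Poisson-commute, and $b$ has the coefficient $1$. Hence $\{\beta,\beta\}=\{\rho,\rho\}+\{\lambda,\lambda\}$. The two copies have opposite brackets, so
\[\tfrac12\{\rho,\rho\}=\sum_{i,j,l}c_{ij}^l\,e_l''\,\rho_i\cdot\rho_j,\qquad
\tfrac12\{\lambda,\lambda\}=-\sum_{i,j,l}c_{ij}^l\,e_l'\,\lambda_i\cdot\lambda_j\]
with the same scalars in both sums, given by $\sum_l c_{ij}^le_l=\pm\frac12\{e_i,e_j\}$. The coefficients of $\{\rho,\rho\}\in\Pol(H;R)$ form a locally finite family. Thus Proposition \ref{prop:integration}(2) allows us to define $\pi$ by
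\begin{equation}
\eps\circ\pi=0,\qquad[\rho_l,\pi]+\sum_{i,j}c_{ij}^l\,\rho_i\cdot\rho_j=0\quad\text{for all }l.
\label{eq:pi}
\end{equation}

Let $F=\d\Theta+\frac12[\Theta,\Theta]$. By \eqref{eq:weightone} and $\d\pi=0$ we have
\[F=\tfrac12\{\beta,\beta\}+[\beta,\pi]+\tfrac12[\pi,\pi].\]
The terms with the coefficients $e_l''$ cancel by \eqref{eq:pi}. What remains is $F=G-\sum_l e_l'G_l$, where
\[G=[b,\pi]+\tfrac12[\pi,\pi],\qquad G_l=[\lambda_l,\pi]+\sum_{i,j}c_{ij}^l\,\lambda_i\cdot\lambda_j\]
lie in $\Pol(H)$. We check that they satisfy the two hypotheses of Proposition \ref{prop:integration}(1).

\begin{itemize}
\item (Constant terms). Both $b$ and $\pi$ take values in $\ker\eps$, so $\eps\circ G=0$ by (S1). By (S2) and \eqref{eq:leftright},
\[\eps\circ[\lambda_l,\pi]=\eps\circ\lambda_l\circ\pi=\eps\circ\rho_l\circ\pi=\eps\circ[\rho_l,\pi].\]
Since $\eps$ is multiplicative, \eqref{eq:leftright} also gives $\eps\circ(\lambda_i\cdot\lambda_j)=\eps\circ(\rho_i\cdot\rho_j)$. Therefore $\eps\circ G_l=0$ by \eqref{eq:pi}.

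\item (Derivatives). In any dg Lie algebra the curvature of an element of degree one satisfies the Bianchi identity. In $\Pol(H;R)[n]$ it reads $\d F+[\Theta,F]=0$, that is,
\[[\rho,F]=-\d F-[b-\lambda+\pi,F].\]
The right-hand side has coefficients in the $\bP_{n+1}$-subalgebra $A_+^{\op}\otimes 1$. The left-hand side is
\[\sum_i e_i''\,[\rho_i,G]+\sum_{i,l}\pm\, e_i''e_l'\,[\rho_i,G_l].\]
The elements $e_i''$ and $e_i''e_l'$ are linearly independent modulo $A_+^{\op}\otimes 1$; this is why we adjoined a new unit. Hence $[\rho_i,G]=[\rho_i,G_l]=0$ for all $i$ and $l$.
\end{itemize}

Applying Proposition \ref{prop:integration}(1) in each weight gives $G=G_l=0$, so $F=0$.
\end{proof}

\subsection{Coisotropic intersection}

It remains to change coefficients.

\begin{thm}
\label{thm:main}
Let $g\colon A\rightarrow N$ and $f\colon A\rightarrow M$ be cdga maps with coisotropic structures $\tilde g$ and $\tilde f$, and let $Y=N^{\op}\otimes M$. Then
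\begin{equation}
m=m_Y+b+\pi+\sum_i\tilde f(e_i)\cdot\rho_i-\sum_i\sigma\tilde g(e_i)\cdot\lambda_i
\label{eq:structure}
\end{equation}
is a $\hP_n$-structure on the cdga $N\otimes^{\bL}_A M$, for which $N^{\op}\otimes M\rightarrow N\otimes^{\bL}_A M$ is a morphism of $\hP_n$-algebras. It does not depend on the basis of $A$. It is natural for morphisms of $A$, $N$ and $M$ which intertwine the multilinear maps $\tilde g(-)(-,\dots,-)$ and $\tilde f(-)(-,\dots,-)$.
\end{thm}
\begin{proof}
By \eqref{eq:extension} and \eqref{eq:opposite}, the assignments $a'\mapsto\sigma\tilde g(a)$ and $a''\mapsto\tilde f(a)$ define a $\bP_{n+1}$-morphism $\phi\colon R\rightarrow\Z(Y)$. In the notation of Proposition \ref{prop:coefficients} we have $m=m_Y+\Phi(\Theta)$. Proposition \ref{prop:universal} now gives
\[\tfrac12[m,m]=\tfrac12[m_Y,m_Y]+\Phi\left(\d\Theta+\tfrac12[\Theta,\Theta]\right)=0.\]
The polyvector $m$ has no component of weight zero, and its component of weight one is the bar differential \eqref{eq:bar}. So $m$ is a $\hP_n$-structure on $N\otimes^{\bL}_A M$.

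Each term of $\Phi(\Theta)$ has a factor of positive weight coming from $\Pol(H)$. It therefore vanishes when all arguments lie in $Y$, and the inclusion $Y\rightarrow Y\otimes H$ intertwines $m_Y$ and $m$.

For naturality we evaluate \eqref{eq:structure} on words and on elements of $Y$, which together generate $Y\otimes H$. The terms $m_Y$ and $b$ are natural. The two sums vanish unless exactly one argument is a word and this word is nonempty. On $([a_1|\dots|a_r],y_1,\dots,y_p)$ they give
\[\pm\tilde f(a_r)(y_1,\dots,y_p)\,[a_1|\dots|a_{r-1}]\pm\tilde g(a_1)(y_1,\dots,y_p)\,[a_2|\dots|a_r].\]
Finally, $\pi$ vanishes if one argument is the empty word, and its recursion \eqref{eq:recursion} reads
\[\pi([u|a],[v|c])=\pm\big[\pi(u,[v|c])\,\big|\,a\big]\pm\big[\pi([u|a],v)\,\big|\,c\big]\pm\big[u\cdot v\,\big|\,\{a,c\}\big].\]
These formulas do not involve the basis and are preserved by the morphisms in question.
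\end{proof}

\begin{remark}
Unwinding the last recursion expresses $\pi$ as a sum over shuffles in which one letter of each word is merged into a bracket. Thus the terms of \eqref{eq:structure} are those written down in \cite[Sections 1.4 and 1.5]{Saf1}. The proof does not use this comparison, and we do not match the signs with the conventions there.
\end{remark}

\begin{remark}
The construction uses $N$ and $M$ only through $\phi$, so it applies to any $\bP_{n+1}$-morphism $A^{\op}\otimes A\rightarrow\Z(Y)$. Suppose $\psi\colon B\rightarrow\Z(Y)$ is another $\bP_{n+1}$-morphism whose image Poisson-commutes with that of $\phi$. Then $[\Phi(\Theta),\psi(x)]=0$ for $x\in B$, so $\psi$ is also a $\bP_{n+1}$-morphism $B\rightarrow\Z(Y\otimes H)$. In particular, take coisotropic morphisms $A_1^{\op}\otimes A\rightarrow Y_1$ and $A^{\op}\otimes A_2\rightarrow Y_2$ and put $Y=Y_2\otimes Y_1$. We obtain a coisotropic morphism $A_1^{\op}\otimes A_2\rightarrow Y_2\otimes^{\bL}_A Y_1$. This is a strict affine analog of the composition of coisotropic correspondences in \cite{HMS}.
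\end{remark}

\begin{thebibliography}{CPTVV}

\bibitem[BF]{BF} K. Behrend, B. Fantechi, \textit{Gerstenhaber and Batalin--Vilkovisky structures on Lagrangian intersections}, in: Algebra, arithmetic, and geometry, Vol. I, Progr. Math. \textbf{269} (2009), 1--47.

\bibitem[BG]{BG} V. Baranovsky, V. Ginzburg, \textit{Gerstenhaber--Batalin--Vilkoviski structures on coisotropic intersections}, Math. Res. Lett. \textbf{17} (2010), arXiv:0907.0037.

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \textit{Shifted Poisson structures and deformation quantization}, J. Topol. \textbf{10} (2017), arXiv:1506.03699.

\bibitem[EM]{EM} S. Eilenberg, S. Mac Lane, \textit{On the groups $H(\Pi,n)$, I}, Ann. of Math. \textbf{58} (1953), 55--106.

\bibitem[En]{En} B. Enriquez, \textit{Quantization of Lie bialgebras and shuffle algebras of Lie algebras}, Selecta Math. \textbf{7} (2001), arXiv:math/0008128.

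\bibitem[Fre]{Fre} B. Fresse, \textit{Th\'eorie des op\'erades de Koszul et homologie des alg\`ebres de Poisson}, Ann. Math. Blaise Pascal \textbf{13} (2006), 237--312.

\bibitem[GJ]{GJ} E. Getzler, J. D. S. Jones, \textit{$A_\infty$-algebras and the cyclic bar complex}, Illinois J. Math. \textbf{34} (1990), 256--283.

\bibitem[HMS]{HMS} R. Haugseng, V. Melani, P. Safronov, \textit{Shifted coisotropic correspondences}, arXiv:1904.11312.

\bibitem[LM]{LM} J.-H. Lu, V. Mouquin, \textit{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, arXiv:1504.06843.

\bibitem[LW]{LW} J.-H. Lu, A. Weinstein, \textit{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. \textbf{31} (1990), 501--526.

\bibitem[MS]{MS} V. Melani, P. Safronov, \textit{Derived coisotropic structures II: stacks and quantization}, Selecta Math. \textbf{24} (2018), arXiv:1704.03201.

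\bibitem[Ni]{Ni} X. Ni, \textit{The bracket in the bar spectral sequence for an iterated loop space}, arXiv:1908.09233.

\bibitem[Pri]{Pri} J. P. Pridham, \textit{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. \textbf{10} (2017), arXiv:1504.01940.

\bibitem[Saf1]{Saf1} P. Safronov, \textit{Poisson reduction as a coisotropic intersection}, Higher Structures \textbf{1} (2017), arXiv:1509.08081.

\bibitem[Saf2]{Saf2} P. Safronov, \textit{Braces and Poisson additivity}, Compos. Math. \textbf{154} (2018), arXiv:1611.09668.

\end{thebibliography}

\end{document}
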